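# Unimodularity around a Symplectic Leaf and the Fundamental Group of the Leaf

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Poisson structure which is unimodular near an embedded symplectic leaf $S$ has a unimodular transverse structure. We study the converse, with no flatness assumption on the neighborhood and no restriction on the transverse singularity. For finitely generated $\pi_1(S)$ we prove it in two cases: when the linear holonomy is finite and no subgroup of finite index maps onto $\mathbb Z$, and when the linear holonomy is bounded and $\pi_1(S)$ satisfies a Diophantine condition implied by property (T). For a Diophantine group, the converse holds for every ambient Poisson structure if and only if all finite-dimensional representations of $\pi_1(S)$ are bounded. An example shows that the Diophantine condition cannot be omitted.

*MSC:* 53D17; 53C12; 37C85.

## 1. Introduction

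A Poisson manifold $(M,\Pi)$ is unimodular when it carries a smooth positive density preserved by all Hamiltonian flows. The obstruction is the modular class [18]. Pedroza, Velasco-Barreras and Vorobiev [15] examined this property near an embedded symplectic leaf $S$. They proved that it forces the transverse Poisson structure to be unimodular, and they located the remaining obstruction in a complex of Casimir-valued forms. They also obtained converse statements for flat coupling neighborhoods, under vanishing or injectivity hypotheses on the first cohomology of that complex.

Our aim is to replace these hypotheses by conditions on $\Gamma=\pi_1(S)$ and on the linear holonomy, which is a finite-dimensional representation of $\Gamma$. The starting point is an elementary criterion: $\Pi$ is unimodular near $S$ exactly when the holonomy fixes a germ of invariant density on a transversal (Theorem 3.1).

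The main result (Theorem 5.1) produces such a germ when $\Gamma$ is finitely generated and the transverse structure is unimodular. It applies if the linear holonomy is finite and every subgroup of finite index in $\Gamma$ has finite abelianization. It also applies if the linear holonomy is bounded and $\Gamma$ is Diophantine in the sense of Definition 2.2, as all Kazhdan groups are. The first condition on $\Gamma$ is necessary, and every unbounded representation of $\Gamma$ gives a counterexample to the converse. This yields two exact characterizations (Corollary 6.3).

It is then natural to expect that the converse holds whenever all representations of $\Gamma$ are bounded. We show that this is false (Theorem 7.4). Our counterexample is finitely generated. We do not know a finitely presented one, so for compact leaves with non-Diophantine fundamental group this question remains open.

The modular class was related to linear holonomy by Ginzburg and Golubev [9]. Nonlinear Poisson holonomy is due to Fernandes [5]. Locally constant sheaves describe the cohomology of locally trivial couplings in [13], and Theorem 3.1 is in the same spirit. For a regular leaf, the first case of Theorem 5.1 follows from Thurston's stability theorem [16]; see also [4]. The second case is related to the local rigidity of isometric actions, studied by Fisher and Margulis [7] and by Fisher [6].

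At a singular leaf these results do not apply, because the holonomy is defined only modulo Hamiltonian diffeomorphisms and $\Gamma$ does not act on a transversal. We therefore use an iteration of KAM type which improves the holonomy maps together with the Hamiltonian isotopies realizing their relations. Working with words in germs close to the identity was suggested by Ghys [8].

Section 2 collects the facts we need on germs and groups, and Section 3 contains the holonomy criterion. The iteration is carried out in Section 4 and applied to symplectic leaves in Section 5. Sections 6 and 7 show that the hypotheses are needed.

## 2. Preliminaries: Hamiltonian Paths and Diophantine Groups

An *invariant density* is a smooth positive density preserved by all Hamiltonian vector fields. On an orientable manifold it amounts to an invariant volume form. Representations are finite-dimensional unless stated otherwise, and *bounded* means having relatively compact image. A finitely generated group is *FAb* if all its subgroups of finite index have finite abelianization.

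**Hamiltonian Paths.** A smooth family $g_t$, $t\in[0,1]$, of Poisson embeddings of a domain $U$ is a *Hamiltonian path* if $\partial_tg_t=dg_t\circ X_{H_t}$ for a smooth function $H$ on $[0,1]\times U$. Constant paths are Hamiltonian. So are reparametrizations, pointwise products and pointwise inverses of Hamiltonian paths. If an invariant density $\nu$ is defined on all the sets $g_t(U)$, then $g_t^*\nu$ is invariant, and hence
$$g_t^*\nu\ \text{ is independent of }t.\tag{2.1}$$

Let $P$ be a germ of Poisson structure on $(\mathbb R^n,0)$ with $P(0)=0$ and isotropy Lie algebra $\mathfrak g$. Let $G$ be the group of Poisson germs fixing $0$. Let $I\subset G$ consist of the endpoints of Hamiltonian paths starting at the identity. Let $I^1\subset I$ consist of the endpoints of those paths for which $d_0g_t=\mathrm{id}$ for all $t$. Both subgroups are normal in $G$.

We regard linear parts as elements of $\operatorname{Aut}\mathfrak g$. The linear parts of elements of $I$ form the connected Lie subgroup $\operatorname{Int}$ with Lie algebra $\operatorname{ad}\mathfrak g$. By (2.1), $G/I$ acts on the convex cone $\mathcal D$ of germs at $0$ of invariant densities.

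**Lemma 2.1.** *There is a surjective homomorphism from the universal cover $\widetilde{\operatorname{Int}}$ onto $I/I^1$, compatible with linear parts. It is equivariant for conjugation by $G$, where $G$ acts on $\widetilde{\operatorname{Int}}$ through linear parts.*

*Proof.* Fix a linear section of $\mathfrak g\to\operatorname{ad}\mathfrak g$. It lifts every smooth path in $\operatorname{Int}$ starting at $1$ to a Hamiltonian path generated by linear functions. So the equivariant homomorphism $(g_t)\mapsto[d_0g_t]\in\widetilde{\operatorname{Int}}$ is onto, and it suffices to show that paths in its kernel end in $I^1$.

Let $a_{t,u}$ be a smooth homotopy with fixed endpoints from the constant loop to $d_0g_t$. Lift $u\mapsto a_{t,u}$ to the flow $k_{t,u}$ of linear Hamiltonians $H_{t,u}$. Then $k_t=k_{t,1}$ is a Hamiltonian path, with Hamiltonian $\int_0^1(\partial_tH_{t,u})\circ k_{t,u}\,du$, and $k_0=k_1=\mathrm{id}$. The path $k_t^{-1}g_t$ has trivial linear part and ends at $g_1$. ∎

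**Diophantine Groups.** Let $K$ be a compact connected semisimple Lie group, possibly trivial. For an irreducible unitary representation $V$ of $K$, let $\langle V\rangle$ be $1$ plus its Casimir eigenvalue. Let $\rho:\Delta\to K$ have dense image, where $\Delta$ is generated by a finite set $A$.

The Solovay–Kitaev theorem [12, Theorem 1.2] says that the words of length $O(|\log\varepsilon|^C)$ are $\varepsilon$-dense in $K$. If $V$ is nontrivial, each unit vector $v$ is moved a distance at least $1$ by some $k\in K$, and $k\mapsto kv$ is $C\langle V\rangle$-Lipschitz. Consequently,
$$|v|\le C\langle V\rangle^{C}\max_{a\in A}|av-v|\qquad(v\in V,\ V\text{ nontrivial}).\tag{2.2}$$

Each $x\in V^A$ extends to the free group on $A$ by the rule $x(ww')=x(w)+w\cdot x(w')$. For a finite set $R$ of words which are trivial in $\Delta$, put $(d^0v)_a=v-av$ and $(d^1x)_r=x(r)$ for $r\in R$.

**Definition 2.2.** The homomorphism $\rho$ is *Diophantine* if there are $A$, $R$ and $C$ such that
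$$\operatorname{dist}(x,d^0V)\le C\langle V\rangle^C|d^1x|\tag{2.3}$$
for every irreducible $V$ and every $x\in V^A$. A group is *Diophantine* if it is FAb and every such homomorphism, defined on any subgroup of finite index, is Diophantine.

For trivial $V$, condition (2.3) can be met exactly when $\operatorname{Hom}(\Delta,\mathbb R)=0$.

**Lemma 2.3.** *Groups with property (T) are Diophantine. So are finitely generated groups all of whose representations have finite image.*

*Proof.* Both properties pass to subgroups of finite index and imply FAb. In the second case $K$ must be trivial.

In the first case, suppose that no finite $R$ gives (2.3) with a bound independent of $V$. Then there are unit vectors $x_j\in V_j^A$, orthogonal to $d^0V_j$, with $x_j(r)\to0$ for every relation $r$. Their ultralimit is a nonzero cocycle, in a unitary representation on a Hilbert space, which is orthogonal to all coboundaries. This contradicts the vanishing of $H^1$ for Kazhdan groups [2, Theorem 2.12.4]. ∎

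## 3. The Holonomy of a Coupling Neighborhood

Let $S$ be an embedded symplectic leaf of dimension $2l$, and let $N\to S$ be a coupling neighborhood [15, 17]. It carries a vertical Poisson structure, a connection for which $S$ is horizontal, and a coupling form $\sigma$. Parallel transport is Poisson. The curvature on two projectable horizontal fields $X,Y$ is the vertical Hamiltonian field of $-\sigma(X,Y)$.

We use the formula for the modular vector field in [15, Section 4], which is local and so applies to densities. It shows that, for a fiberwise density $\tau$, the density $|\sigma^l|\,\tau$ is invariant if and only if $\tau$ is parallel and invariant on each fiber.

Fix $q\in S$ and put $\Gamma=\pi_1(S,q)$. Let $P$ be the germ at $q$ of the Poisson structure on the fiber $N_q$. This is the transverse Poisson structure, and we apply the notation of Section 2 to it.

Transport around a loop gives an element of $G$. Along a homotopy of loops, the logarithmic derivative of the transport is an integral of transported curvatures, so the transports form a Hamiltonian path. We obtain the *holonomy* $h:\Gamma\to G/I$, as in [5].

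Since $\operatorname{Int}$ acts trivially on $\mathfrak{out}(\mathfrak g)=\operatorname{Der}\mathfrak g/\operatorname{ad}\mathfrak g$, the linear parts define a representation of $\Gamma$ on $\mathfrak{out}(\mathfrak g)$. We call it the *linear holonomy*.

**Theorem 3.1.** *The structure $\Pi$ is unimodular in some neighborhood of $S$ if and only if $h(\Gamma)$ has a fixed point in $\mathcal D$.*

*Proof.* Let $\mathscr D$ be the sheaf of invariant densities on $N$. By the splitting theorem, each $x\in S$ has a neighborhood which is the product of a connected open set in $S$ with a neighborhood of $x$ in $N_x$. The invariant densities on such a product are the products of the Liouville density with invariant densities on the second factor.

Hence $\mathscr D|_S$ is locally constant, and $|\sigma^l|\tau\mapsto\tau|_{N_q}$ identifies its stalk at $q$ with $\mathcal D$. Because $\tau$ is parallel, the monodromy is given by $h$. Fixed points therefore correspond to sections of $\mathscr D|_S$. Since $S$ is closed in the paracompact space $N$, every such section extends to a neighborhood of $S$. ∎

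Two elements of $\mathcal D$ differ by the exponential of a Casimir germ. So, when $P$ is unimodular, the complete obstruction is the class of $\gamma\mapsto\log(h(\gamma)_*\mu/\mu)$, for any $\mu\in\mathcal D$, in the first cohomology of $\Gamma$ with values in Casimir germs. It vanishes for finite $\Gamma$.

## 4. Linearization Modulo Hamiltonian Paths

In this section $K\subset O(n)$, and $\rho:\Delta\to K$ satisfies (2.3) for the sets $A$ and $R$. Given maps $\phi=(\phi_a)_{a\in A}$ and a word $w$, we write $w(\phi)$ for the corresponding composition.

**Proposition 4.1.** *Let $\phi_a\in G$ have linear part $\rho(a)$, and suppose that $r(\phi)\in I^1$ for all $r\in R$. If $\mathcal D\neq\emptyset$, then some element of $\mathcal D$ is fixed by all the $\phi_a$.*

**Estimates for Compositions.** We work on closed balls $B_\varrho$ with $1\le\varrho\le2$. The $C^m$ norm $\|\cdot\|_m$ includes the derivatives in $t$ when a parameter $t$ is present. Error terms $O(\cdot)$ refer to $\|\cdot\|_0$.

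The group $K$ acts on vector fields by $k\cdot x=k\circ x\circ k^{-1}$. A map $f$ close to a specified $k\in K$ is written $f=(\mathrm{id}+\xi(f))\circ k$. For $w(\phi)$ we take $k=\rho(w)$, and for paths starting at the identity we take $k=1$.

Let $f=f_1\cdots f_j$, and suppose that $s=\sum\|\xi(f_i)\|_1$ is small. After reducing the radius by $Cs$,
$$\xi(f)=\sum_ik_1\cdots k_{i-1}\cdot\xi(f_i)+O(s^2),\qquad\|\xi(f)\|_m\le C_m\sum_i\|\xi(f_i)\|_m,\tag{4.1}$$
with constants independent of $j$. This follows by induction from the inequality
$$\|x\circ(\mathrm{id}+y)\|_m\le C_m(\|x\|_m+\|x\|_1\|y\|_m),\qquad\|y\|_1\le1.$$
Similarly, $\xi(f^{-1})=-k^{-1}\cdot\xi(f)+O(\|\xi(f)\|_1^2)$ and $\|\xi(f^{-1})\|_m\le C_m\|\xi(f)\|_m$. For these inequalities, and for the interpolation inequality $\|x\|_\ell\le C\|x\|_0^{1-\ell/m}\|x\|_m^{\ell/m}$, see [11, Appendix A].

**Lemma 4.2.** *There are $\ell\ge2$ and $c\ge1$ with the following property. Let $L$ be large, and let $x=(x_a)_{a\in A}$ be smooth vector fields on $B_\varrho$. Then there is a vector field $Y$ with $\|Y\|_m\le C_mL^c\|x\|_m$ for all $m$, such that for each $a$*
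$$x_a=Y-a\cdot Y+\sum_is_i\,w_i\cdot x(r_i)+O(L^{-1}\|x\|_\ell).$$
*The sum depends on $a$ and has at most $L^c$ terms. In it, $s_i\in[-1,1]$, $r_i\in R$, and $w_i$ is a word of length at most $L^c$.*

*Proof.* On an irreducible $V$, let $h^0,h^1$ be the Moore–Penrose inverses of $d^0,d^1$. By (2.2) and (2.3), their norms are polynomially bounded in $\langle V\rangle$, and $1=d^0h^0+h^1d^1$.

Apply Fourier inversion over the $V$ with $\langle V\rangle\le L$. This gives matrix-valued functions $\kappa^0,\kappa^1$ on $K$, with $L^1$ norms polynomially bounded in $L$, such that
$$S_L=d^0\kappa^0+\kappa^1d^1.$$
Here $S_L$ is the projection onto these isotypic components, and functions on $K$ act by integration. After taking real parts, the identity holds on real vector fields. Put $Y=\kappa^0x$.

The Sobolev inequality on $K$, applied to the functions $k\mapsto(k\cdot x_a)(y)$, gives $x-S_Lx=O(L^{-1}\|x\|_\ell)$ for $\ell=\dim K+2$.

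Finally, replace the integral $\kappa^1d^1x$ by a sum over an $\varepsilon$-net of words, with $\varepsilon=L^{-1}(1+\|\kappa^1\|_{L^1})^{-1}$. The error is $O(L^{-1}\|x\|_1)$. By the Solovay–Kitaev theorem, the number of words and their lengths are polynomially bounded in $L$. Coefficients of modulus larger than $1$ can be split into several terms. ∎

**The Inductive Step.** A *system* on $B_\varrho$ consists of a Poisson structure, Poisson embeddings $\phi_a$ of $B_\varrho$, and Hamiltonian paths $g^r$ on $B_\varrho$ for $r\in R$. We require that $g^r_0=\mathrm{id}$, and that $g^r_1=r(\phi)$ wherever the right side is defined. Let $E_m$ be the largest of the norms $\|\xi(\phi_a)\|_m$ and $\|\xi(g^r)\|_m$. Put $\eta=1/(5c)$.

**Lemma 4.3.** *Suppose that $E_\ell\le\delta$, with $\delta$ sufficiently small. Then there are Hamiltonian paths $\psi_a(t)$ starting at $\phi_a$, and a map $f=\mathrm{id}+Y$, with the following properties. The maps $\phi'_a=f^{-1}\psi_a(1)f$ belong to a system on $B_{\varrho-\sqrt\delta}$ for the Poisson structure pulled back by $f$. Moreover, $\xi(\psi_a)=O(\sqrt\delta)$ and*
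$$E'_0\le C\delta^{1+\eta},\qquad E'_m\le C_m\delta^{-1}E_m,\qquad\|Y\|_m\le C_m\delta^{-1/5}E_m.$$
*The constants do not depend on the Poisson structure.*

*Proof.* Put $L=\delta^{-\eta}$, $J=\lceil L^{c+1}\rceil$ and $x_a=\xi(\phi_a)$. By (4.1), $\xi(g_1^r)=x(r)+O(\delta^2)$.

We first make the paths almost linear in $t$. For $g=g^r$, define
$$\bar g_t=\big(g_{(J-1+t)/J}\,g_{(J-1)/J}^{-1}\big)\cdots\big(g_{(1+t)/J}\,g_{1/J}^{-1}\big)\big(g_{t/J}\,g_0^{-1}\big).$$
This is a Hamiltonian path with the same endpoints as $g$. The factor with index $i$ satisfies $\|\xi\|_1\le C\delta/J$ and
$$\xi=t\,(g_{(i+1)/J}-g_{i/J})+O(\delta/J^2+\delta^2/J).$$
Therefore (4.1) gives
$$\xi(\bar g_t^r)=t\,x(r)+O(\delta/J+\delta^2),\qquad\|\xi(\bar g^r)\|_1\le C\delta,\qquad\|\xi(\bar g^r)\|_m\le C_mJE_m.\tag{4.2}$$

Next, apply Lemma 4.2 to $x$ and set
$$\psi_a(t)=\Big(\prod_iw_i(\phi)\,\big(\bar g^{r_i}_{|s_i|t}\big)^{-\operatorname{sgn}s_i}\,w_i(\phi)^{-1}\Big)\,\phi_a.$$
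This Hamiltonian path is a product of $O(L^{2c})$ factors, each with $\|\xi\|_1\le C\delta$. The quadratic error in (4.1) is thus $O(L^{4c}\delta^2)$. The errors from (4.2) add up to $O(L^c\delta/J+L^c\delta^2)$. Both are $O(L^{-1}\delta)$, so
$$\xi(\psi_a(t))=(1-t)x_a+t(Y-a\cdot Y)+O(L^{-1}\delta).\tag{4.3}$$
Since $d^1d^0=0$, it follows that $\xi(r(\psi(t)))=(1-t)x(r)+O(L^{-1}\delta)$.

Now define
$$g'^{\,r}_t=f^{-1}\circ r(\psi(t))\circ(\bar g^r_{1-t})^{-1}\circ f.$$
This is a Hamiltonian path for the new Poisson structure, and it goes from the identity to $r(\phi')$. By (4.2), its linear terms cancel, so $\xi(g'^{\,r})=O(L^{-1}\delta)$. By (4.3) at $t=1$, also $\xi(\phi'_a)=O(L^{-1}\delta)$. This proves the bound on $E_0'$.

The second inequality in (4.1) gives $E_m'\le C_mL^{2c}JE_m\le C_m\delta^{-1}E_m$. All the compositions lose a radius of at most $CL^{2c}\delta=C\delta^{3/5}$, which is much smaller than $\sqrt\delta$. The bound on $Y$ comes from Lemma 4.2. ∎

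*Proof of Proposition 4.1.* Choose $m_0$ so large that
$$(1+\eta)\Big(1-\frac{\ell}{m_0}\Big)-\Big(1+\frac\eta2\Big)\frac{3\ell}{\eta m_0}>1+\frac\eta2.\tag{4.4}$$
Take $\mu\in\mathcal D$, and choose Hamiltonian paths with trivial linear part ending at the germs $r(\phi)$. After a dilation, $\mu$ is defined on $B_3$ and we have a system on $B_2$ with $E_{m_0}\le\delta_0$. Here $\delta_0$ can be as small as we wish.

Put $\delta_{j+1}=\delta_j^{1+\eta/2}$ and apply Lemma 4.3 repeatedly, with $\delta=\delta_j$ at step $j$. As long as the process continues,
$$E_m^{(j)}\le C_m^jE_m^{(0)}\prod_{i<j}\delta_i^{-1}\le C_m^jE_m^{(0)}\delta_j^{-2/\eta}.$$
For small $\delta_0$ this gives $E_{m_0}^{(j)}\le\delta_j^{-3/\eta}$. Interpolation and (4.4) then give $E_\ell^{(j+1)}\le\delta_{j+1}$. So the process continues indefinitely, on radii larger than $3/2$.

For every $m$ we also have $E^{(j)}_m\le C'_m\delta_j^{-3/\eta}$. Another interpolation yields $E_m^{(j)}\le C''_m\delta_j^{1/2}$, so $\sum_j\|Y_j\|_m<\infty$. Hence $F_j=f_0\cdots f_{j-1}$ converges in $C^\infty(B_1)$ to an embedding $F$ close to the identity. Also, $\phi_a^{(j)}\to\rho(a)$ in $C^\infty(B_1)$.

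It follows that $F\rho(a)F^{-1}$ preserves $P$ on $F(B_1)$. By density, so does $FkF^{-1}$ for every $k\in K$. Therefore
$$\nu=\int_K(FkF^{-1})^*\mu\,dk$$
is an invariant density on $F(B_1)$, and it is fixed by all the maps $FkF^{-1}$.

The maps $\Phi_a^{(j)}=F_j\phi_a^{(j)}F_j^{-1}$ and $\Phi_a^{(j+1)}$ are joined by the path $F_j\psi_a^{(j)}(t)F_j^{-1}$. This path is Hamiltonian for $P$ and sends $B_{1/4}$ into $B_{1/2}\subset F(B_1)$. By (2.1), on $B_{1/4}$,
$$\phi_a^*\nu=(\Phi_a^{(j)})^*\nu\longrightarrow(F\rho(a)F^{-1})^*\nu=\nu.\qquad∎$$

## 5. Unimodularity Criteria

To apply Proposition 4.1, we have to lift the holonomy from $G/I$ to $G/I^1$, with linear parts in a compact group. We do this on a central extension of a subgroup of finite index.

**Theorem 5.1.** *Let $S$ be an embedded symplectic leaf of $(M,\Pi)$ with finitely generated fundamental group $\Gamma$. Assume one of the following:*

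*(a) $\Gamma$ is FAb and the linear holonomy has finite image;*

*(b) $\Gamma$ is Diophantine and the linear holonomy is bounded.*

*Then $\Pi$ is unimodular near $S$ if and only if the germ of the transverse Poisson structure is unimodular.*

*Proof.* Necessity is contained in [15] and in Theorem 3.1. Suppose that $\mathcal D\ne\emptyset$. It suffices to find an element of $\mathcal D$ fixed by a subgroup of finite index, since the sum of its finitely many translates is then fixed by $\Gamma$. We may thus pass to subgroups of finite index.

*Step 1: linear parts.* We may assume that the closure $\bar K$ of the linear holonomy is connected. It is semisimple because $\Gamma$ is FAb, and it is trivial in case (a).

The map $\operatorname{Aut}\mathfrak g\to GL(\mathfrak{out}(\mathfrak g))$ is a morphism of real algebraic groups. So its image is closed and its kernel has finitely many components. The Lie algebra $\mathfrak c$ of the kernel satisfies $[\mathfrak c,\operatorname{Der}\mathfrak g]\subset\operatorname{ad}\mathfrak g$.

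Let $Q\subset\operatorname{Aut}\mathfrak g$ be the preimage of $\bar K$. By the theorems of Levi and Weyl, $Q$ contains a compact connected semisimple subgroup $K$ which covers $\bar K$ finitely. The Lie algebra of $Q$ is $\mathfrak k+\mathfrak c$, whose derived algebra lies in $\mathfrak k+\operatorname{ad}\mathfrak g$. Thus $[Q^0,Q^0]\subset K\cdot\operatorname{Int}$.

A subgroup of finite index in $\Gamma$ has linear parts in $Q^0$, and its commutator subgroup again has finite index. We may therefore assume that every $h(\gamma)$ has a representative with linear part in $K$. Choose coordinates in which $K\subset O(n)$.

*Step 2: a central extension.* Consider the group
$$\widehat\Gamma=\{(\gamma,\phi I^1):\ \phi\in h(\gamma),\ d_0\phi\in K\},$$
with the homomorphism $\rho(\gamma,\phi I^1)=d_0\phi$. It maps onto $\Gamma$; let $Z$ be the kernel.

The group $K\cap\operatorname{Int}$ lies in the kernel of $K\to\bar K$, so it is finite and central in $K$. Its preimage in $\widetilde{\operatorname{Int}}$ is discrete. The preimage is also finitely generated, because $\pi_1(\operatorname{Int})$ is. The connected group $K$ acts trivially on it by conjugation. By Lemma 2.1, $Z$ is a quotient of this preimage, and is a finitely generated central subgroup of $\widehat\Gamma$.

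Among the subgroups of $\widehat\Gamma$ whose image in $\Gamma$ has finite index, choose $\Delta$ so that $Z'=\Delta\cap Z$ has minimal rank. Let $\Gamma'=\Delta/Z'$ be its image. The group $\Delta$ is finitely generated. Its image in $\bar K$ is dense, so $\rho(\Delta)$ is dense in $K$.

A nonzero homomorphism $\Delta\to\mathbb Z$ cannot vanish on $Z'$, since $\Gamma$ is FAb. Its kernel would then have an image of finite index in $\Gamma$, and would meet $Z$ in a group of smaller rank. Hence $\operatorname{Hom}(\Delta,\mathbb R)=0$.

*Step 3: $\rho|_\Delta$ is Diophantine.* Step 2 gives (2.3) for trivial $V$, which settles case (a). In case (b), the induced map $\Gamma'\to K/\rho(Z')$ is Diophantine for some generators and relations.

Generate $\Delta$ by lifts of these generators and by finitely many generators $z$ of $Z'$. Put the following words in $R$: the lifted relations, corrected by words in the $z$'s; all commutators $[z,a]$ with generators $a$; and the relations needed for trivial $V$. We have
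$$x([z,a])=(z-1)x_a-(a-1)x_z.$$

Each $z$ acts on $V$ as a root of unity $\omega$ of bounded order. If $\omega\neq1$ for some $z$, then $x$ lies within $C|d^1x|$ of the coboundary $a\mapsto(a-1)x_z/(\omega-1)$.

Otherwise $V$ is a representation of $K/\rho(Z')$. If it is nontrivial, (2.2) gives $|x_z|\le C\langle V\rangle^C|d^1x|$ for every $z$. The values of $x$ on the uncorrected lifted relations then obey a bound of the same form. Inequality (2.3) for $\Gamma'$ now implies (2.3) for $\Delta$.

*Step 4: conclusion.* Choose representatives $\phi_a\in G$ of the generators of $\Delta$. Then $r(\phi)\in I^1$ for all $r\in R$. Proposition 4.1 gives an element of $\mathcal D$ fixed by $h(\Gamma')$, and Theorem 3.1 finishes the proof. ∎

## 6. Non-Unimodular Suspensions

Let $S$ be a connected symplectic manifold with fundamental group $\Gamma$. Suppose that $\Gamma$ acts smoothly on an open set $U\subset\mathbb R^n$ and fixes $0$. The *suspension* $(\widetilde S\times U)/\Gamma$ inherits a regular Poisson structure from $\widetilde S$. It contains $S$ as an embedded leaf with $P=0$, and the holonomy is the germ of the action.

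By Theorem 3.1, the suspension is unimodular near $S$ only if the action preserves a germ of positive density at $0$. The next lemma is a flat deformation of a linear action, in the spirit of Cairns and Ghys [3].

**Lemma 6.1.** *For every $d$, the group $GL_d(\mathbb C)$ has a smooth action on $W_d=\operatorname{End}(\mathbb C^d)\times\mathbb R$, fixing $0$, with the following property. Every element with a simple eigenvalue of modulus different from $1$ has fixed points, arbitrarily close to $0$, at which its Jacobian has modulus different from $1$.*

*Proof.* Let $\beta$ be a bump function on the space of monic polynomials of degree $d$, equal to $1$ at $z^{d-1}(z-1)$ and supported very near this polynomial. Put
$$f(X)=e^{-1/|\operatorname{tr}X|^2}\,\beta\big(\det(z-X/\operatorname{tr}X)\big).$$
Where $f\ne0$, the matrix $X/\operatorname{tr}X$ has a simple eigenvalue near $1$. Let $p(X)$ be its spectral projection. Using the Hilbert–Schmidt norm, define
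$$c(g,X)=f(X)\log\frac{|g\,p(X)|}{|p(X)|},$$
and extend $c$ by zero.

By the Cauchy formula, the derivatives of $p$ are locally bounded by powers of $1/|\operatorname{tr}X|$. Also $|p|\ge1$. Hence $c$ is smooth.

The quotient in the logarithm is the factor by which $g$ stretches the line $\operatorname{im}p(X)$, and $f$ is invariant under conjugation. So $c$ is a cocycle, and $g(X,s)=(gXg^{-1},e^{c(g,X)}s)$ is an action.

If $\lambda$ is a simple eigenvalue of $g$ with spectral projection $p$, then $g$ fixes $(\varepsilon p,0)$. Its Jacobian there is $|\lambda|^{f(\varepsilon p)}$, and $f(\varepsilon p)>0$. ∎

**Theorem 6.2.** *If $\Gamma$ has an unbounded representation, then some suspension is not unimodular in any neighborhood of $S$. If $\Gamma$ is finitely generated and not FAb, such a suspension can be chosen with finite linear holonomy.*

*Proof.* Suppose first that some real representation $V$ has a cocycle $b$ which is not a coboundary. Let $\Gamma$ act on $V^*\times\mathbb R$ by
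$$\gamma(y,s)=\big(\gamma y,\ e^{\langle\gamma y,b(\gamma)\rangle}s\big).$$
If $e^u\,dy\,ds$ is preserved near $0$, then
$$u(\gamma y,0)+\log|\det\gamma|+\langle\gamma y,b(\gamma)\rangle=u(y,0).$$
Differentiating at $y=0$ gives $b(\gamma)=\gamma v-v$ with $v=\partial_yu(0)$, a contradiction.

If $\Gamma$ is finitely generated and not FAb, Shapiro's lemma provides such a cocycle in a permutation representation. The linear holonomy is then finite.

Suppose now that $H^1(\Gamma,V)=0$ for all $V$. Then all representations are completely reducible, so there is an unbounded irreducible complex one. By Burnside's theorem, an irreducible linear group with bounded traces is bounded. Hence some element has an eigenvalue of modulus greater than $1$. In a suitable exterior power, it has a simple eigenvalue of modulus greater than $1$.

Compose this representation with the action of Lemma 6.1. A map which preserves a positive density has Jacobian $\pm1$ at its fixed points, so no germ of density is preserved. ∎

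**Corollary 6.3.** *Let $S$ be a connected symplectic manifold with finitely generated fundamental group $\Gamma$. Consider the Poisson manifolds which contain $S$ as an embedded leaf with unimodular transverse structure.*

*(i) All those with finite linear holonomy are unimodular near $S$ if and only if $\Gamma$ is FAb.*

*(ii) If $\Gamma$ is Diophantine, all of them are unimodular near $S$ if and only if every representation of $\Gamma$ is bounded.*

*Proof.* Combine Theorems 5.1 and 6.2. ∎

**Example 6.4.** Transverse unimodularity always suffices when $\Gamma$ is a finitely generated simple group or torsion group, since the representations of such groups have finite image. It also suffices for $\Gamma=SO_5(\mathbb Z[1/5])$, which has property (T) and only bounded representations [14]. It does not suffice for $SL_3(\mathbb Z)$. The last two groups occur for closed symplectic manifolds [10].

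## 7. A Counterexample with Bounded Representations

We now show that the Diophantine hypothesis in Corollary 6.3(ii) cannot be removed. The construction starts from an operator which is injective in every representation but has extremely small eigenvalues. Quadratic terms will compensate for these eigenvalues.

Let $\Lambda_0\subset SU(2)$ be the group of norm one quaternions over $\mathbb Z[1/65]$. It is finitely generated and dense, and its matrix entries lie in $\mathbb F=\mathbb Q(i)$. We use Margulis' superrigidity theorem [14, Chapter VIII] in the following form: *every complex representation of $\Lambda_0$ agrees, on a subgroup of finite index, with a continuous representation of $SU(2)$.* In particular, all representations of the groups $\Lambda_0^k$ are unitarizable, and so have vanishing $H^1$.

Let $\Lambda=\Lambda_0^5$ act on $(\mathbb C^2)^5$, with coordinates $(x_1,\dots,x_4,y)$. Let $\Lambda'$ be the product of the first four factors. We write $g_j$ for the element $g$ placed in the $j$-th factor.

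Choose a smooth function $\beta(y)\ge0$ which is positive exactly on the cone $\operatorname{Re}y_1>|y|/2$, and put
$$r=|x_1|^2|x_2|^2|x_3|^2|x_4|^2\,\beta(y).$$
Fix an open ball $B$ about $0$ on which $r<1/2$. Let $\mathcal E$ be the $\Lambda'$-module of smooth complex functions on $B$ which vanish where $\beta(y)=0$.

**Averaging Operators.** Let $H_{12}$ and $H_{23}$ be the diagonal copies of $\Lambda_0$ in the indicated factors. For $H=H_{12}$, $H_{23}$ or $\Lambda'$, let $p_H$ be the averaging projection onto $H$-invariants.

The projection $p_{H_{23}}$ on the tensor product of a module with $\mathbb C^2$ is a $2\times2$ matrix of operators. Its upper right entry is $q=\int\varphi(g)\,g_2g_3\,dg$, where $\varphi(g)$ is the upper right entry of $g$.

Let $\mathcal A$ consist of the noncommutative polynomials over $\mathbb F$ in the elements of $\Lambda'$, the $p_H$, and these four entries. It acts on $\mathcal E$ and on every complex representation of $\Lambda'$. It is closed under adjoints and complex conjugation.

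**Lemma 7.1.** *Let $u\in\mathcal E$ and $T\in\mathcal A$. There is a finitely generated $\mathbb F[\Lambda']$-module $\mathcal M(u,T)\subset\mathcal E$, containing $u$ and $Tu$, with the following property. Every $\mathbb F[\Lambda']$-linear map $\alpha$ from it to a complex representation satisfies $\alpha(Tu)=T\alpha(u)$, and $\alpha$ vanishes if $\alpha(u)=0$.*

*Proof.* The statement passes to sums and products, and it is clear for group elements. It remains to treat $p_H\mathbf u$, where $\mathbf u$ is $u$ or the tensor product of $u$ with a basis vector of $\mathbb C^2$.

Put $\square=\sum(h^{-1}-1)(h-1)$, summing over finitely many generators of $H$. By (2.2), the inverse of $\square$ on the complement of the invariants is convolution with a distribution on the closure of $H$. So $\square\mathbf w=\mathbf u-p_H\mathbf u$ has a solution with components in $\mathcal E$.

Let $\mathcal M$ be generated by $u$ and by the components of $p_H\mathbf u$ and of the vectors $(h-1)\mathbf w$. The map $h\mapsto\alpha((h-1)\mathbf w)$ is a cocycle of $H$, so it equals $(h-1)v$ for some $v$. Then
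$$\alpha(\mathbf u)-\alpha(p_H\mathbf u)=\square v.$$
Since $\alpha(p_H\mathbf u)$ is invariant, it equals $p_H\alpha(\mathbf u)$. If $\alpha(u)=0$, then $\square v=0$. Thus $v$ is invariant, and $\alpha$ kills all the generators of $\mathcal M$. ∎

Let $z=(3+4i)/5$ and $\tau=\operatorname{diag}(z,\bar z)\in\Lambda_0$. Define
$$b=p_{H_{12}}\,q\,p_{H_{12}},\qquad\theta=\tau_4+\tau_4^{-1}-\tfrac13,\qquad D=(\theta-b)^*(\theta-b).$$
Let $V_k$ be the space of homogeneous polynomials of degree $k$ on $\mathbb C^2$. Let $\epsilon_n$ be the least eigenvalue of $D$ on the sum of the spaces $V_{k_1}\otimes\dots\otimes V_{k_4}$ with all $k_j\le n$.

**Lemma 7.2.** *The operators $D$ and $\bar D$ are injective in every complex representation of $\Lambda'$. The positive nonincreasing sequence $\epsilon_n$ decays faster than any power of $n$.*

*Proof.* Conjugation by $\tau_1\tau_2\tau_3$ multiplies $b$ by $z^{\pm2}$, which is not a root of unity. So $b$ is nilpotent. By superrigidity, the eigenvalues of $\tau_4^{\pm1}$ are integral over $\mathbb Z[1/5]$, so $\theta$ is invertible. As $\theta$ commutes with $b$, the operator $D$ is injective. Passing to conjugate representations gives the same for $\bar D$.

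On $V_m\otimes V_m\otimes V_{m+1}$, the image of $p_{H_{12}}$ is a copy of $V_{m+1}$. The operator $b$ acts on it as
$$\frac1{m+1}\int_{SU(2)}\varphi(g)\chi_m(g)\,\pi_{m+1}(g)\,dg,$$
where $\chi_m$ is the character of $V_m$ and $\pi_{m+1}$ is the action on $V_{m+1}$.

This operator is nonzero. Indeed, $\varphi\chi_m$ is a product of homogeneous harmonic polynomials on $\mathbb R^4$ of degrees $1$ and $m$. The product is not divisible by $|g|^2$, so it has a nonzero harmonic component of degree $m+1$.

Under conjugation, $\varphi$ is an extreme weight vector of a copy of the adjoint representation. That representation occurs once in $\operatorname{End}V_{m+1}$. So our operator is a nonzero multiple of the raising or the lowering operator, and $b^{m+1}\ne0$.

Baker's theorem [1] gives $|z^k-1|\ge C^{-1}k^{-C}$ for $k\ge1$. With Dirichlet's principle, this shows that $\{z^k\}_{0\le k\le n}$ is $O(n^{-\kappa})$-dense in the circle for some $\kappa>0$. Hence $\theta$ has an eigenvalue $\theta_k=O(n^{-\kappa})$ on some $V_k$ with $k\le n$.

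On the corresponding eigenspace, $(\theta-b)^{-1}=\sum_j\theta_k^{-j-1}b^j$. For fixed $m$ and large $n$, its norm is at least $C_m^{-1}|\theta_k|^{-m}$. Thus $\epsilon_n=O(n^{-2\kappa m})$ for every $m$. ∎

**A Ring of Flat Functions.** Let $e_n$ be an eigenfunction for $\epsilon_n$, with unit $L^2$ norm on $(S^3)^4$. Extend it homogeneously of degree zero in each $x_j$.

For $n\ge2$, choose real cutoffs $\zeta_n(r)$ supported in $|1/r-n|\le2/3$, with $\sum\zeta_n^2=1$ for $0<r<1/2$. Choose also $\tilde\zeta_n(r)\geq 0$, supported in $|1/r-n|<1$ and equal to $1$ on the support of $\zeta_n$. We take both families to be translates of fixed functions of $1/r$. For $j,k\in\{0,1\}$, with congruences taken modulo $2$, put
$$c_j=\sum_{n\equiv j}\epsilon_n\tilde\zeta_n,\qquad v_j=\sum_{n\equiv j}\epsilon_{n-1}^{1/2}\zeta_n\bar e_n,\qquad v_{jk}=c_k\sum_{n\equiv j}\epsilon_{n-1}^{-1/2}\zeta_ne_n.$$

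On the support of $\zeta_n$, each $|x_j|$ is at least $C^{-1}n^{-1/2}$. So each derivative of $\zeta_ne_n$ is polynomially bounded in $n$. On the same set, each derivative of $c_k$ is bounded by $\epsilon_{n-1}$ times a polynomial in $n$. By Lemma 7.2, all these functions belong to $\mathcal E$.

Since $r$ is $\Lambda'$-invariant, and cutoffs $\zeta_n$ of equal parity have disjoint supports,
$$\bar Dv_j=c_jv_j,\qquad Dv_{jk}=c_jv_{jk},\qquad c_k=p_{\Lambda'}(v_0v_{0k}+v_1v_{1k}).\tag{7.1}$$

Consider the modules $\mathcal M(v_j,\bar D)$, $\mathcal M(v_{jk},D)$ and $\mathcal M(v_0v_{0k}+v_1v_{1k},p_{\Lambda'})$. Let $U$ be a finite subset of their union which contains generators of each module and the functions $c_j,v_j,v_{jk}$, and which satisfies $iU=U$. Let $\mathcal R$ be the ring without unit generated by $\Lambda U$. Write $\mathcal R^2$ for the additive span of products of two elements.

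**Lemma 7.3.** *Every additive $\Lambda$-equivariant map $\alpha$ from $\mathcal R/\mathcal R^2$ to a complex representation is zero.*

*Proof.* Splitting $\alpha$ into its linear and antilinear parts, we may assume that it is $\mathbb Z[i]$-linear. Extend it to $\mathbb F\mathcal R$. By Lemma 7.1 and (7.1),
$$\bar D\alpha(v_j)=\alpha(c_jv_j)=0,\qquad D\alpha(v_{jk})=\alpha(c_jv_{jk})=0.$$
By Lemma 7.2, $\alpha(v_j)=\alpha(v_{jk})=0$. Also, $\alpha$ kills $v_0v_{0k}+v_1v_{1k}\in\mathcal R^2$. Lemma 7.1 now shows that $\alpha$ vanishes on all the modules, hence on $U$, and hence on $\mathcal R$. ∎

**Theorem 7.4.** *There is a finitely generated group $\Gamma$, all of whose representations are bounded, with the following property. Every connected symplectic manifold $S$ with fundamental group $\Gamma$ is an embedded leaf of a regular Poisson manifold which is not unimodular in any neighborhood of $S$.*

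Such manifolds $S$ exist: take the cotangent bundle of any manifold with fundamental group $\Gamma$.

*Proof.* Let $\mathcal N\subset C^\infty(B,SL_3(\mathbb C))$ be generated by the elementary matrices $\mathsf E_{jk}(a)$ with $a\in\mathcal R$. Put $\Gamma=\mathcal N\rtimes\Lambda$. For distinct $j,k,l$ we have
$$[\mathsf E_{jk}(a),\mathsf E_{kl}(a')]=\mathsf E_{jl}(aa').$$
So the $\mathsf E_{jk}(a)$ with $a\in\Lambda U$ generate $\mathcal N$, and $\Gamma$ is finitely generated.

Let $\pi$ be a complex representation of $\Gamma$. We first show that $\pi(\mathcal N)$ is abelian. On a subgroup of finite index in the fifth factor of $\Lambda$, which is still dense in $SU(2)$, $\pi$ agrees with a continuous representation $\pi_0$ of $SU(2)$.

Let $u,u'$ be two of the above generators of $\mathcal N$. Each is the identity outside a rotated copy of the cone in the variable $y$. So $u$ commutes with $g_5u'g_5^{-1}$ whenever $g$ lies in a certain nonempty open subset of $SU(2)$. The real analytic map
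$$g\mapsto[\pi(u),\ \pi_0(g)\pi(u')\pi_0(g)^{-1}]$$
therefore equals $1$ on an open set, and hence everywhere. At $g=1$, this says that $\pi(u)$ and $\pi(u')$ commute.

Consequently, $a\mapsto\pi(\mathsf E_{jk}(a))$ factors through $\mathcal R/\mathcal R^2$. Take the Jordan decomposition of these commuting matrices into elliptic, hyperbolic and unipotent parts. The logarithms of the last two parts are additive equivariant maps, so they vanish by Lemma 7.3.

Thus $\pi(\mathcal N)$ is simultaneously diagonalizable, with eigenvalues of modulus $1$. Since $\pi(\Lambda)$ is bounded, so is $\pi(\Gamma)=\pi(\mathcal N)\pi(\Lambda)$.

Finally, use Lemma 6.1 to let $\Gamma$ act on $B\times W_3$ by
$$(u,\lambda)(x,w)=(\lambda x,\ u(\lambda x)\,w).$$
This action fixes the origin. Put $a=c_0+c_1$, which is positive where $r>0$. At such a point $x$, the matrix $\mathsf E_{12}(a)\mathsf E_{21}(a)$ has a simple eigenvalue greater than $1$. These points accumulate at $0$.

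By Lemma 6.1, this element of $\Gamma$ has fixed points, arbitrarily close to the origin, where its Jacobian has modulus different from $1$. So the action preserves no germ of positive density, and its suspension is the required Poisson manifold. ∎
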